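\documentclass[a4paper,10pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,braket,enumitem}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Os}{\mathcal{O}^*}
\newtcolorbox{boxenv}[1]{colback=white,colframe=black,fonttitle=\bfseries,title=#1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Faster exact simulation of noisy universal circuits\\ with arbitrary angles and error rates in polynomial memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The SyQMA simulator of Umbrarescu and Amaro evaluates noisy universal circuits exactly and in polynomial memory by adding up $2^r$ stabiliser terms. Here $r$ can be as large as the total number $n=t+f$ of Pauli rotations and Pauli-flip channels. We reduce this cost exponentially, while keeping the computation exact, deterministic and polynomial in memory. Every rotation may have its own angle, every channel its own error rate, and the Clifford part of the circuit is unrestricted. We compute any expectation value or measurement probability in time $2^{0.65n}$, and also in time $2^{0.39(2t+f)}$, up to polynomial factors. Noiseless amplitudes take time $2^{0.39t}$. This exponent was known for rotations that share one angle, whereas for unrelated angles the best polynomial-memory bound we know of was $2^t$. For every constant $c$ we also obtain time $2^{(1-\delta)r}$ whenever $n\le cr$, with $\delta=\Omega(1/(c\log c)^2)$. The common ingredient is an arithmetic reduction that replaces $m$ distinct parameters by about $\sqrt m\log m$ distinct ones at subexponential cost. The bounds carry over to symbolic expressions in a fixed number of variables, and to acceptance rates, logical error rates and maximum-likelihood decoding in quantum error correction.
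\end{abstract}

\section{Introduction}

The design of quantum error correction (QEC) protocols depends on probabilities that are often too small to sample. Exact simulation gives access to them, and symbolic simulation also shows how they scale with the noise. SyQMA~\cite{UA} provides both for circuits made of stabiliser operations, arbitrary-angle Pauli rotations and Pauli noise, using only polynomial memory. Its bottleneck is one operation: a trace that is evaluated by running through the $2^r$ elements of a stabiliser group.

Stabiliser decompositions are the usual way to shorten such sums, but their worst-case savings come from repeating the same magic state many times. Calibrated noise models, coherent errors and Trotterised evolutions offer no such repetition. This is a real obstruction, since a product of $m$ generic single-qubit states has stabiliser rank exactly $2^m$ (Section~\ref{sec:previous}).

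We get around it by treating the result of the simulation as an integer and recovering it from its residues. Modulo a small prime, only a few parameter values exist, and repetition is restored. For a circuit with $t$ rotations and $f$ flip channels, and $n=t+f$, this leads to the following exact, deterministic, polynomial-memory algorithms (Theorem~\ref{thm:main}). Polynomial factors are omitted.
\begin{itemize}[leftmargin=*]
\item \textbf{A smaller worst-case exponent:} Every trace costs at most $2^{0.65n}$, compared with $2^n$ in~\cite{UA}. It also costs at most $2^{0.39(2t+f)}$, which is better when most of the non-Clifford operations are noise channels.
\item \textbf{Unrelated angles at the price of equal ones:} A noiseless amplitude costs $2^{0.39t}$ for any list of angles. This matches the recent bound of Tang, Zhu, Bai and Wang~\cite{TZBW} for one shared angle, and any future improvement of the generic stabiliser-rank exponent transfers automatically.
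\item \textbf{An exponential saving for any linear amount of noise:} If $n\le cr$ for a constant $c$, the trace costs $2^{(1-\delta)r}$ with $\delta=\delta(c)>0$. This covers the regime $n\gg r$, where the bounds above are worse than direct summation.
\item \textbf{Symbolic output:} The same bounds hold when the parameters are polynomials in a fixed number of symbols.
\end{itemize}
These results are asymptotic. The constant $\delta$ is small, the overheads are substantial, and we report no implementation.

\paragraph{Outline.}
Section~\ref{sec:previous} compares our bounds with earlier ones. Section~\ref{sec:background} writes the trace as a weighted sum over bit strings. Section~\ref{sec:framework} gives the reduction to few weights and two algorithms for the reduced sums. Section~\ref{sec:complexity} assembles the main theorem, and Section~\ref{sec:qec} applies it to QEC. Section~\ref{sec:example} contains a small example and Section~\ref{sec:outlook} lists open questions.

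\section{Previous work}\label{sec:previous}

\textit{Stabiliser decompositions.}
Low-rank decompositions of magic states~\cite{BSS,BBCCGH} gave the exponent $(\log_23)/4\approx0.3962$ for $T$ gates and $1/2$ for a repeated arbitrary angle~\cite{QPG}. Tang et al.~\cite{TZBW} lowered both below $0.39$, with a polynomial-space algorithm for circuits that use one common phase gate. We use their rank bound as a black box. No exact stabiliser decomposition can give a saving for generic unrelated parameters (compare~\cite{LS}). Indeed, finitely many proper subspaces are spanned by $m$-qubit stabiliser states. The vectors $\bigotimes_j(\ket0+w_j\ket1)$ span the whole space, so they lie in one of these subspaces only if the $w_j$ are a root of a nonzero polynomial. Our reduction avoids this obstruction because the states that it decomposes depend on the digits of the parameters.

\textit{Width-based and near-Clifford methods.}
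Algorithms based on rank-width~\cite{KK,dC,CL,CP} or on a small active register~\cite{Clifft} are fast on circuits with a favourable structure, and certain non-Clifford QEC protocols can be sampled in polynomial time~\cite{TBW,CKP}. For $t$ arbitrary phase gates, Kuyanov and Kissinger~\cite{KK} obtain amplitudes in worst-case time $2^{t/2}$, with exponential memory. Compared with this bound, ours is smaller in both time and memory. We know of no earlier exact polynomial-memory algorithm with worst-case exponent below $t$ for unrelated angles.

\textit{Subexponential counting.}
Following the refutation of the exponential time hypothesis~\cite{OAI,Ant}, a network of $G$ bounded-size tensors can be contracted with $2^{\mathcal O(G/\sqrt{\log G})}$ ring operations in polynomial space~\cite{Gaspers}. This is asymptotically faster than our algorithms for circuits with $G=o(r\sqrt{\log r})$ local operations. That class includes circuit-level noise models in which every gate contributes a flip channel and $n=\mathcal O(r)$. The method gives no saving for general Clifford parts, which need almost quadratically many gates, as discussed in~\cite{MLYBB}. Our exponents do not depend on the number of Clifford gates or on the weights of the Pauli operators. They therefore apply to Pauli-based computation, to logical-level noise and to codes with dense checks.

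\textit{Chinese remaindering.}
Repeated reduction modulo small primes comes from the multipoint evaluation algorithm of Kedlaya and Umans~\cite{KU}. Truncated expansions modulo prime powers appear in~\cite{BGGKU} and in algorithms for the permanent~\cite{BHL}. Section~\ref{ssec:few} uses these tools to make the parameters of a circuit coincide.

\textit{Weight enumerators.}
Section~\ref{ssec:window} builds on two ideas from coding theory. Low-order moments determine a weight distribution once enough of it is known~\cite{Pless}, and words of low weight can be listed through disjoint information sets, as in the Brouwer--Zimmermann algorithm~\cite{Grassl}; see also~\cite{BD} for cyclic codes. Polynomials that are exact on the middle layers of the cube are also central to~\cite{AW15,AW17}, where the algorithms use fast matrix multiplication on large tables. Our procedure handles arbitrary linear forms, quadratic signs and unrelated weights in polynomial memory.

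\section{Background and notation}\label{sec:background}

\subsection{Notation}
Logarithms are binary, $|z|$ is the Hamming weight of $z$, $[\,\cdot\,]$ is the indicator of a statement, and $0^0=1$. The notation $\Os$ hides factors polynomial in the input length. Time and memory are counted in bits.

A \textit{sign function} on $\F^d$ is a function $\chi(x)=[x\in V](-1)^{q(x)}$, where $V$ is a possibly empty affine subspace and $q$ is a polynomial of degree at most two. Sign functions are closed under products and affine substitutions. We use two standard facts~\cite{DD,BBCCGH}. The Gauss sum $\sum_x\chi(x)$ can be computed in polynomial time. The amplitudes of a stabiliser state are proportional to $\chi+i\chi'$ for two sign functions, which can be found in polynomial time.

A \textit{weighted sum} of dimension $d$ with $m\ge d$ weights is
\begin{equation}\label{eq:Z}
Z(\bm w)=\sum_{x\in\F^d}\chi(x)\prod_{j=1}^m w_j^{\ell_j(x)},
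\end{equation}
where $\chi$ is a sign function, the $\ell_j:\F^d\to\{0,1\}$ are affine forms over $\F$, and the $w_j$ are rational. We may increase $m$ by adding weights equal to $1$. A more general factor $g(\ell_j(x))$ with $g:\F\to\mathbb Q$ is also allowed. If $g(0)\ne0$ it is a constant times a power of $g(1)/g(0)$, and otherwise it is a constant times a sign function. In particular, the overlap of an $m$-qubit stabiliser state with a rational product vector is given by two weighted sums with $m$ weights.

Let $\kappa_B$ be the least number of $B$-qubit stabiliser states whose span contains the symmetric subspace. The \textit{generic stabiliser-rank exponent} is $\Gamma=\lim_B(\log\kappa_B)/B$. Theorem~1 of~\cite{TZBW} states that
\begin{equation}\label{eq:Gamma}
\Gamma<0.39 .
\end{equation}
Its proof is computer-assisted. Appendix~\ref{app:five} gives slightly weaker exponents that do not rely on it.

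\subsection{The trace of a tableau}
Fix a circuit branch, including its measurement outcomes. SyQMA introduces a set $\mathcal R$ of $t$ rotation qubits and a set $\mathcal F$ of $f$ flip qubits, at most one for each rotation or flip channel. A rotation by $\theta_j$ is specified by $u_j=\tan(\theta_j/2)$, the angle $\pi$ being a Pauli gate. A flip channel is specified by $\epsilon_j$, equal to one minus twice its error rate.

Expectation values and measurement probabilities are ratios of traces $\Tr(P\rho)$, where $P$ is a Pauli operator and $\rho$ is an unnormalised branch state. By the trace formula in Section~4.3 of~\cite{UA}, one can find in polynomial time a scalar $c_0$, zero or a power of two, and commuting Hermitian Pauli operators $T_0,\dots,T_r$ on the $n=t+f$ auxiliary qubits such that
\begin{equation}\label{eq:source}
\Tr(P\rho)=c_0\sum_{x\in\F^r}\tr\Big(T_0T_1^{x_1}\cdots T_r^{x_r}\bigotimes_j\omega_j\Big).
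\end{equation}
The operators $T_1,\dots,T_r$ are independent, and $r=|\bm T_{\mathcal R}|+|\bm T_{\mathcal F}|\le n$ is the exponent of SyQMA's runtime. We identify the operators $C,O,S,F$ of~\cite{UA} with $Z,-Y,X,Z$. Then each $T_i$ acts as $I$ or $Z$ on every flip qubit, and
\[
\omega_j=\tfrac12(I+\epsilon_jZ)\quad(j\in\mathcal F),\qquad
\omega_j=\frac{(\ket0+u_j\ket1)(\bra0+u_j\bra1)}{1+u_j^2}\quad(j\in\mathcal R).
\]
Neither $c_0$ nor the $T_i$ depend on the values of the parameters.

Up to a phase, $T_0T_1^{x_1}\cdots T_r^{x_r}$ acts on qubit $j$ as $X^{a_j(x)}Z^{b_j(x)}$, with $a_j$ and $b_j$ affine. Appendix~\ref{app:sign} shows that the phase of every nonvanishing term is a quadratic sign. Hence
\begin{equation}\label{eq:trace}
\Tr(P\rho)=c_0\sum_{x\in\F^r}(-1)^{q(x)}\prod_{j\in\mathcal F}\epsilon_j^{b_j(x)}\prod_{j\in\mathcal R}g_j\big(a_j(x),b_j(x)\big),
\end{equation}
where $g_j(a,b)=\tr(X^aZ^b\omega_j)$ takes the values $1,\cos\theta_j,\sin\theta_j,0$ at $(a,b)=(0,0),(0,1),(1,0),(1,1)$.

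\section{Framework}\label{sec:framework}
We first reduce a general weighted sum to sums with few distinct weights. We then evaluate these in two ways, with exponents governed by $m$ and by $d$, respectively.

\subsection{Reduction to few weights}\label{ssec:few}
Assume $m\ge2$ and put $K=\lceil\sqrt m\log m\rceil$. A weighted sum is \textit{reduced} if all its weights lie in $\{0,\dots,K-1\}$. For $S\subseteq\{1,\dots,m\}$, let
\[
Z_S(\bm v)=\sum_{x\in\F^d}\chi(x)\prod_{j\in S}[\ell_j(x)=1]\prod_{j\notin S}v_j^{\ell_j(x)} .
\]
This is again a weighted sum, since the indicators can be absorbed into $\chi$. For a bit $z$ we have $w^z=v^z+(w-v)z$, so for any $\bm v$ and $\bm w$,
\begin{equation}\label{eq:taylor}
Z(\bm w)=\sum_S Z_S(\bm v)\prod_{j\in S}(w_j-v_j).
\end{equation}
The reduction has two steps. The first shortens the weights, and the second makes them coincide.

\begin{boxenv}{Shortening the weights}
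Let $w_j=\alpha_j/\alpha'_j$ with integers $|\alpha_j|,|\alpha'_j|\le2^\lambda$, and let $\Delta=\prod_j\alpha'_j$.
\begin{enumerate}
\item Take the first $m(\lambda+1)+2$ primes that do not divide $\Delta$.
\item For each such prime $p$, let $v_j\in\{0,\dots,p-1\}$ be the residue of $w_j$ modulo $p$. Obtain the integer $Z(\bm v)$ and record $\Delta Z(\bm v)\bmod p$.
\item Recover the integer $\Delta Z(\bm w)$ by Chinese remaindering.
\end{enumerate}
\end{boxenv}

\begin{boxenv}{Merging the weights}
Let the $w_j$ be integers, with a known bound $|Z(\bm w)|\le2^M$.
\begin{enumerate}
\item Let $Q$ be the product of the primes up to $K$, and $e$ the least integer with $Q^e>2^{M+1}$.
\item For each prime $p\le K$, let $v_j\in\{0,\dots,p-1\}$ be the residue of $w_j$ modulo $p$. Add up the terms of Eq.~\eqref{eq:taylor} with $|S|<e$, and record the result modulo $p^e$.
\item Recover $Z(\bm w)$ by Chinese remaindering.
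\end{enumerate}
\end{boxenv}

\begin{lemma}\label{lem:few}
A weighted sum can be computed in polynomial memory and time $\Os(2^{\mathcal O(\sqrt m\log m)})$, given the values of that many reduced sums with the same dimension and the same forms $\ell_j$.
\end{lemma}

\begin{proof}
If $\lambda\ge2^m$, direct summation takes polynomial time, so assume $\lambda<2^m$.

In the first box, $\Delta Z(\bm w)$ is an integer of absolute value at most $2^{d+m\lambda}\le2^{m(\lambda+1)}$. It is congruent to $\Delta Z(\bm v)$ modulo $p$, and the product of the chosen primes exceeds twice its absolute value. The reconstruction is therefore correct. Since $\Delta$ has at most $m\lambda$ prime factors, the chosen primes are among the first $\mathcal O(m\lambda)$ primes. The new weights thus have $\mathcal O(\log(m\lambda))=\mathcal O(m)$ bits. Applying the same box to each of the new sums leaves polynomially many sums with integer weights of $\mathcal O(\log m)$ bits.

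For these sums we can take $M=\mathcal O(m\log m)$ in the second box. Chebyshev's bound $\log Q=\Omega(K)$ gives $e=\mathcal O(\sqrt m)$. Every $w_j-v_j$ is divisible by $p$ and every $Z_S(\bm v)$ is an integer, so the terms of Eq.~\eqref{eq:taylor} with $|S|\ge e$ vanish modulo $p^e$. The recorded residues determine $Z(\bm w)$ modulo $Q^e$, hence exactly. Each $Z_S(\bm v)$ is a reduced sum, with weight $1$ for $j\in S$. At most $K(m+1)^e=2^{\mathcal O(\sqrt m\log m)}$ of them are needed.

The sums are requested one at a time. Each of the three levels stores polynomially many integers of polynomial length.
\end{proof}

\subsection{Evaluation by symmetric blocks}

\begin{lemma}\label{lem:blocks}
For every fixed $\gamma>\Gamma$, and in particular for $\gamma=0.39$, a weighted sum with $m$ weights can be computed in polynomial memory and time $\Os(2^{\gamma m})$.
\end{lemma}

\begin{proof}
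Fix $\gamma'$ with $\Gamma<\gamma'<\gamma$, and a block size $B$ with $2\kappa_B\le2^{\gamma'B}$. Each function $[|z|=h]$ on $\F^B$ is a symmetric vector, so it is a complex combination of one fixed list of $\kappa_B$ stabiliser states. Taking real parts, it lies in the real span of a fixed list of $2\kappa_B$ sign functions $\chi_i$. All these functions are integer-valued, so the coefficients can be chosen rational. Multiplying by $y^h$ and summing over $h$ gives
\begin{equation}\label{eq:block}
y^{|z|}=\sum_{i=1}^{2\kappa_B}c_i(y)\,\chi_i(z)\qquad(z\in\F^B),
\end{equation}
with fixed rational polynomials $c_i$.

Consider a reduced sum. For each value $y$, split the indices with $w_j=y$ into blocks of size $B$, leaving fewer than $B$ over. Apply Eq.~\eqref{eq:block} to each block, with $z_j=\ell_j(x)$. Expand each leftover factor as $[\ell_j(x)=0]+y[\ell_j(x)=1]$. This writes the reduced sum as a combination of at most $2^{\gamma'm+BK}$ Gauss sums, which we generate and evaluate one at a time. The factor $2^{BK}$ and the overhead of Lemma~\ref{lem:few} are $2^{o(m)}$, so they are absorbed by $\gamma>\gamma'$.
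\end{proof}

\subsection{Evaluation by moments and exceptions}\label{ssec:window}
Lemma~\ref{lem:blocks} is of no use when $0.39m>d$. In that regime we replace the product of the weights by a polynomial of low degree. The replacement is exact except on unusually unbalanced strings, and we correct for those by listing them.

\begin{lemma}\label{lem:window}
Let $d\ge1$ and let $L\ge\log(4m/d)$ be an integer. A weighted sum can be computed in polynomial memory and time $\Os(2^E)$, where
\[
E=d-\frac{d^3}{67\,m^2L^2}+\mathcal O(\sqrt m\log m).
\]
\end{lemma}

By Lemma~\ref{lem:few}, it suffices to treat a reduced sum. Put
\[
s=\lceil d/3\rceil,\qquad \beta=\frac{d}{4mL}\le\frac18,\qquad D=\lfloor\beta m\rfloor .
\]
As long as the linear parts of the unused forms $\ell_j$ have rank at least $s$, remove $s$ forms with independent linear parts. This gives disjoint index sets $I_1,\dots,I_G$ of size $s$. We call their union the \textit{head} and the remaining indices the \textit{tail}. The linear parts of the tail have rank less than $s$.

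Write $z_j=\ell_j(x)$. For $y\in\{0,\dots,K-1\}$, let $m_y$ be the number of head indices with $w_j=y$, and let $h_y$ be the sum of their bits $z_j$. The summand of Eq.~\eqref{eq:Z} is $\chi(x)\,W_{\rm tail}(x)\,W(z)$, where $W_{\rm tail}$ collects the tail factors and $W(z)=\prod_yy^{h_y}$.

List the integers $0,\dots,m_y$ as $\xi_{y,0},\dots,\xi_{y,m_y}$ in order of nondecreasing distance from $m_y/2$. Newton interpolation at these nodes gives rational numbers $\nu_{y,i}$ with
\[
y^h=\sum_{i=0}^{m_y}\nu_{y,i}N_{y,i}(h)\quad(h=0,\dots,m_y),\qquad N_{y,i}(h)=\prod_{i'<i}(h-\xi_{y,i'}).
\]
We multiply these expansions and truncate at total degree $D$:
\begin{equation}\label{eq:low}
W_{\rm low}(z)=\sum_{i_0+\dots+i_{K-1}\le D}\ \prod_y\nu_{y,i_y}N_{y,i_y}(h_y)=\sum_{|S|\le D}A_S\prod_{j\in S}z_j .
\end{equation}
The last expression is the multilinear expansion, with $S$ ranging over subsets of the head. Finally, put $\sigma_y(x)=[2h_y>m_y]$. We say that $I_g$ is a \textit{witness} for $x$ if fewer than $(1-\beta)s/2$ of the bits $z_j\oplus\sigma_{w_j}(x)$, $j\in I_g$, equal $1$.

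\begin{boxenv}{Moments and exceptions}
\begin{enumerate}
\item Split $\F^d$ into at most $2^{s-1}$ cosets on which all tail forms are constant.
\item For each coset $U$ and each $S$ with $|S|\le D$, add
\[
A_S\,W_{\rm tail}(U)\sum_{x\in U}\chi(x)\prod_{j\in S}[\ell_j(x)=1].
\]
\item Run through all $\sigma\in\{0,1\}^K$, all $g\le G$, and all patterns $\pi\in\{0,1\}^{I_g}$ with $|\pi|<(1-\beta)s/2$. For each, list the $2^{d-s}$ solutions of $\ell_j(x)=\pi_j\oplus\sigma_{w_j}$, $j\in I_g$.
\item If $\sigma=\sigma(x)$ and $I_g$ is the first witness for a listed $x$, add
\[
\chi(x)\,W_{\rm tail}(x)\,\big(W(z)-W_{\rm low}(z)\big).
\]
\end{enumerate}
\end{boxenv}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
\textit{Correctness.} Step 2 computes $\sum_x\chi W_{\rm tail}W_{\rm low}$. Steps 3 and 4 count every $x$ that has a witness exactly once. It remains to show that $x$ has a witness whenever $W(z)\ne W_{\rm low}(z)$.

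Suppose $N_{y,i}(h_y)\ne0$. Then $h_y$ is not among the first $i$ nodes, so at least $i+1$ integers are at least as close to $m_y/2$ as $h_y$. They lie in an interval of length $|2h_y-m_y|$, which gives $|2h_y-m_y|\ge i$. If $W(z)\ne W_{\rm low}(z)$, then some omitted term of Eq.~\eqref{eq:low} is nonzero, and therefore
\[
\sum_y|2h_y-m_y|\ge D+1>\beta m\ge\beta Gs .
\]
The number of head indices with $z_j\oplus\sigma_{w_j}(x)=1$ is then
\[
\sum_y\min(h_y,m_y-h_y)=\frac12\Big(Gs-\sum_y|2h_y-m_y|\Big)<G\,\frac{(1-\beta)s}{2}.
\]
Hence at least one of the $G$ sets is a witness.

\textit{Cost of one term.} The value $W_{\rm low}(z)$ is the sum of the coefficients of $\zeta^0,\dots,\zeta^D$ in the univariate polynomial $\prod_y\sum_i\nu_{y,i}N_{y,i}(h_y)\zeta^i$. To obtain $A_S$, let $s_y$ be the number of indices in $S$ of weight $y$. In the same product, replace $N_{y,i}(h_y)$ by the forward difference of order $s_y$ of $N_{y,i}$ at $0$. This is correct because that difference is the coefficient of $\binom{h_y}{s_y}$ in $N_{y,i}(h_y)$, and $\binom{h_y}{s_y}$ is the elementary symmetric polynomial of degree $s_y$ in the corresponding bits. Both computations take polynomial time, as does the Gauss sum in step 2. No list has to be stored.

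\textit{Number of terms.} We have $L\ge2$, and hence $L+\log L+\log\mathrm e\le9L/4$. The binary entropy of $\beta$ satisfies
\[
H(\beta)\le\beta\log(\mathrm e/\beta)\le\beta\,(L+\log L+\log\mathrm e)\le\frac{9d}{16m}.
\]
Step 2 therefore has at most $2^{s-1+mH(\beta)}\le2^{d/3+9d/16}\le2^{0.9d}$ terms. This is within the claimed bound, since $d^3/(67m^2L^2)<0.1d$. By Hoeffding's inequality there are at most $2^s\exp(-s\beta^2/2)$ patterns $\pi$. Step 3 thus lists at most $G\,2^K2^d\exp(-s\beta^2/2)$ points. Finally,
\[
\frac{s\beta^2}{2\ln2}\ge\frac{d^3}{96\ln2\;m^2L^2}\ge\frac{d^3}{67\,m^2L^2}.\qedhere
\]
\end{proof}

\section{Complexity}\label{sec:complexity}

\begin{theorem}\label{thm:main}
Consider a trace $\Tr(P\rho)$ with $t$ rotation qubits and $f$ flip qubits, and let $n=t+f$ and $r\ge1$ be as in Eq.~\eqref{eq:source}. Let the parameters $u_j$ and $\epsilon_j$ be arbitrary rational numbers. The trace can be computed exactly and deterministically, in polynomial memory and time $\Os(2^E)$, for each of the following exponents:
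\begin{enumerate}[label=(\alph*)]
\item $E=0.39\,(2t+f)$;
\item $E=1.39\,n-r$;
\item $E=0.65\,n$;
\item $E=(1-\delta)\,r+\mathcal O(\sqrt n\log n)$, where $c=n/r$ and $\delta=1/\big(67c^2\lceil\log8c\rceil^2\big)$.
\end{enumerate}
Moreover:
\begin{enumerate}[label=(\alph*),resume]
\item An amplitude of a noiseless unitary circuit with $t$ rotations can be computed in polynomial memory and time $\Os(2^{0.39t})$, as an exact multiple of $\prod_j\cos(\theta_j/2)$.
\item All these bounds hold for the symbolic result when the $u_j$ and $\epsilon_j$ are polynomials in a fixed number of symbols, given by their full lists of rational coefficients.
\end{enumerate}
\end{theorem}

For bounded $c$, part (d) is an exponential improvement on the $2^r$ terms of~\cite{UA}. It still saves a superpolynomial factor when $n\le r^{6/5-\eta}$, for any fixed $\eta>0$.

Parts (c) and (d) use the fact that $g_j(1,1)=0$. The authors of~\cite{UA} suggest discarding such vanishing terms early. The next procedure does so with a guaranteed gain.

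\begin{boxenv}{Pruning the rotations}
\begin{enumerate}
\item Start with $J=\emptyset$ and go through the rotation qubits. Add $j$ to $J$ if the linear parts of the forms $a_i,b_i$, $i\in J\cup\{j\}$, are all independent. Let $k$ be the final size of $J$.
\item Run through the $3^k$ assignments of values other than $(1,1)$ to the pairs $(a_j,b_j)$, $j\in J$. Each assignment defines an affine subspace of dimension $d=r-2k$.
\item Evaluate Eq.~\eqref{eq:trace} restricted to each subspace, and add the results.
\end{enumerate}
\end{boxenv}

On each subspace, the factors with $j\in J$ are constant. For a rotation $j\notin J$, the linear parts of $a_j$ and $b_j$ are dependent modulo those of $J$. The pair $(a_j,b_j)$ then takes at most two values, and $g_j$ is a function of one affine form. So the trace is a combination of $3^k$ weighted sums, each of dimension $r-2k$ with $n-k$ weights.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
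(a) From the form of $\omega_j$,
\[
g_j(a,b)=\frac1{1+u_j^2}\sum_{v\in\F}(-1)^{vb}\,u_j^{v}\,u_j^{v\oplus a}.
\]
Substitute this into Eq.~\eqref{eq:trace}, with one new variable $v_j$ per rotation. Each term $v_jb_j(x)$ is quadratic. We obtain a weighted sum of dimension $r+t$ with $2t+f$ weights, and Lemma~\ref{lem:blocks} applies.

(b) We exchange the sum over a stabiliser group for a sum over a basis of its code space, a familiar step in noiseless simulation (see, e.g.,~\cite{PRKB}). Let $\Pi=\prod_{i=1}^r(I+T_i)/2$. The operators in Eq.~\eqref{eq:source} add up to $2^rT_0\Pi$. Extend $T_1,\dots,T_r$ to $n$ independent commuting Pauli operators that generate $T_0$ up to a sign. Their joint eigenstates in the range of $\Pi$ are $2^{n-r}$ stabiliser states $\varphi$, and $T_0\Pi=\sum_\varphi\pm\ket\varphi\!\bra\varphi$ with efficiently computable signs.

The operator $T_0\Pi$ is diagonal on the flip qubits, so only the diagonal of $\omega_j$ matters for $j\in\mathcal F$. We may replace this $\omega_j$ by
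\[
\tfrac12\big((1+\epsilon_j)\ket0+(1-\epsilon_j)\ket1\big)\big(\bra0+\bra1\big).
\]
Then $\bigotimes_j\omega_j=\ket\Psi\!\bra{\Psi'}$ for two rational product vectors, and
\[
\Tr(P\rho)=c_0\,2^r\sum_\varphi\pm\braket{\Psi'|\varphi}\braket{\varphi|\Psi}.
\]
By Lemma~\ref{lem:blocks}, each overlap takes time $\Os(2^{0.39n})$.

(c) After pruning, we can evaluate the weighted sums directly or by Lemma~\ref{lem:blocks}. Together with (b), this offers three exponents:
\[
E_1=r-(2-\log3)\,k,\qquad E_2=0.39\,n+(\log3-0.39)\,k,\qquad E_3=1.39\,n-r .
\]
Let $\mu=(2-\log3)/(\log3-0.39)>0.347$. Both $r$ and $k$ cancel in $E_1+\mu E_2+E_3$, so
\[
\min(E_1,E_2,E_3)\le\frac{E_1+\mu E_2+E_3}{2+\mu}=\frac{1.39+0.39\mu}{2+\mu}\,n<0.65\,n .
\]
We compute $k$ first and run the cheapest of the three algorithms.

(d) If $k\ge r/4$, then $E_1\le0.9r$, which suffices. Otherwise $d=r-2k>r/2$. Pad each pruned sum to $m=n$ weights and apply Lemma~\ref{lem:window} with $L=\lceil\log8c\rceil\ge\log(4n/d)$. Apart from the term $\mathcal O(\sqrt n\log n)$, the total exponent is
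\[
r-(2-\log3)\,k-\frac{(r-2k)^3}{67\,n^2L^2}\le r-\frac{r^3}{67\,n^2L^2}=(1-\delta)\,r .
\]
Here we used $(r-2k)^3\ge r^3-6r^2k$, together with $r\le n$ and $6/67<2-\log3$.

(e) Write each rotation as $\cos(\theta_j/2)(I-iu_jP_j)$. The amplitude is
\[
\prod_j\cos(\theta_j/2)\sum_{z\in\F^t}A(z)\prod_ju_j^{z_j},
\]
where $A(z)$ is the amplitude with the $j$th rotation replaced by $(-iP_j)^{z_j}$. The vector $\sum_zA(z)\ket z$ is prepared by a postselected Clifford circuit, in which ancillas in the state $\ket+$ control the operators $-iP_j$. It is therefore a scalar times a stabiliser state, and both can be found in polynomial time~\cite{BBCCGH}. Lemma~\ref{lem:blocks} applies with $m=t$.

(f) The quantity $\Tr(P\rho)\prod_j(1+u_j^2)$ and the sum in (e) are polynomials in the symbols, of polynomially bounded degree. None of the algorithms above requires the parameters to be physical. We evaluate these polynomials on an integer grid of polynomial size and interpolate.
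\end{proof}

Part (f) also covers parameters in a fixed number field. For instance, $T$ gates are included exactly by keeping one symbol and setting it to $\tan(\pi/8)=\sqrt2-1$ at the end. General Pauli channels are treated in Appendix~\ref{app:channels}.

\section{QEC methods}\label{sec:qec}
Every quantity in the QEC analysis of~\cite{UA} is assembled from traces, so Theorem~\ref{thm:main} accelerates each of them. Below, $E$ is the smallest applicable exponent in the theorem.

\paragraph{Postselection and fault distance.}
For one logical qubit, an acceptance rate is a single trace and a postselected logical error rate is a ratio formed from a constant number of traces. By part (f), we obtain them as exact rational functions of a noise strength in time $\Os(2^E)$. Every location may have its own multiple of this strength. The order of vanishing at zero noise gives the fault-distance check of~\cite{UA}.

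\paragraph{Maximum-likelihood decoding.}
For one logical qubit and given parameter values, the optimal Pauli correction for a syndrome is determined by a constant number of traces. One entry of the look-up table therefore costs $\Os(2^E)$. The corrected logical error rate is a sum over the syndromes, which we process one at a time. With $\sigma$ syndrome bits, the polynomial-memory cost falls from $2^{\sigma+r}$ to $2^{\sigma+E}$.

As an explicit case, take any stabiliser code on $N$ qubits with $N-1$ generators, however dense, and independent $X$ and $Z$ flips with qubit-dependent rates. Then $t=0$ and $f=2N$. Each syndrome or coset probability takes time $\Os(2^{0.78N})$, whereas the stabiliser group has $2^{N-1}$ elements. If independent $Y$ flips are added, part (d) still gives an exponential saving.

\paragraph{Dynamic programs.}
Sampling the next measurement outcome of a fixed branch requires a constant number of traces. Dynamic programs can therefore be sampled one outcome at a time, with the same savings and polynomial memory.

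\section{Example}\label{sec:example}
Consider the three-qubit repetition code with $X$-flip rates $1/20$, $1/10$ and $3/20$. The trivial syndrome has probability $Z(\bm\epsilon)/4$, where $\bm\epsilon=(9/10,4/5,7/10)$ and
\[
Z(\bm w)=\sum_{x\in\F^2}w_1^{x_1}w_2^{x_1\oplus x_2}w_3^{x_2}=1+w_1w_2+w_2w_3+w_1w_3 .
\]
Here $\Delta=500$, and the integer to be recovered is $\Delta Z(\bm\epsilon)=1455$.

We follow one residue through each box of Section~\ref{ssec:few}. Shortening with $p=11$ gives the weights $(2,3,4)$, for which $Z=27$. As expected, $500\cdot27\equiv1455\equiv3\pmod{11}$.

Merging with $p=2$ replaces $(2,3,4)$ by $\bm v=(0,1,0)$, which has only two distinct values. The differences are $(2,2,4)$. Keeping the terms with $|S|<2$ gives
\[
Z_\emptyset+2Z_{\{1\}}+2Z_{\{2\}}+4Z_{\{3\}}=1+2+0+4\equiv27\pmod4 .
\]
In a large instance, the same step creates groups of equal weights with about $\sqrt m/\log m$ members on average.

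To illustrate Section~\ref{ssec:window}, take a head with two weights equal to $2$. The nodes are $1,0,2$, and
\[
2^h=2+(h-1)+\tfrac12(h-1)h\qquad(h=0,1,2).
\]
Truncating at $D=1$ leaves the polynomial $1+z_1+z_2$, whose sum against $\chi$ needs three Gauss sums. It is wrong only at the unbalanced string $z=11$, which is then corrected individually.

\section{Outlook}\label{sec:outlook}
We have lowered the exponent of exact noisy simulation without giving up polynomial memory, symbolic output or the freedom to choose every angle and rate separately. Lemma~\ref{lem:few} is likely to be useful elsewhere, because it allows algorithms designed for repeated parameters to be applied to unrelated ones.

Three questions remain open. We do not know whether $\delta$ can be made independent of $c$, or whether any exponential saving is possible for an arbitrary polynomial number of flip channels. We do not obtain a runtime subexponential in the number of rotations, a question raised in~\cite{MLYBB}. Finally, our overheads have not been optimised, and it remains to be seen at what size the reduction becomes useful in practice.

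\appendix

\section{The sign of a tableau term}\label{app:sign}
Write $T_l=i^{\phi_l}X^{\bm a_l}Z^{\bm b_l}$ with $\phi_l\in\{0,1,2,3\}$, and set $x_0=1$. Moving all $Z$ operators to the right gives
\[
T_0T_1^{x_1}\cdots T_r^{x_r}=i^{\phi(x)}(-1)^{\sum_{l<l'}x_lx_{l'}\,\bm b_l\cdot\bm a_{l'}}X^{\bm a(x)}Z^{\bm b(x)},
\]
where $\phi(x)=\sum_l\phi_lx_l$ is an integer and $\bm a(x)$, $\bm b(x)$ are affine over $\F$. The product is Hermitian, so $\phi(x)\equiv\bm a(x)\cdot\bm b(x)\pmod2$.

If $\phi(x)$ is odd, some qubit has $a_j(x)=b_j(x)=1$. It must be a rotation qubit, and the term vanishes because $g_j(1,1)=0$. If $\phi(x)$ is even, then $i^{\phi(x)}=(-1)^{\binom{\phi(x)}2}$, and
\[
\binom{\phi(x)}2=\sum_l\binom{\phi_l}2x_l+\sum_{l<l'}\phi_l\phi_{l'}x_lx_{l'}.
\]
Modulo two this is a polynomial of degree at most two, which proves Eq.~\eqref{eq:trace}.

\section{An explicit block identity}\label{app:five}
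The five-copy identity of~\cite[Eq.~(2.2)]{TZBW} gives a version of Lemma~\ref{lem:blocks} that can be checked by hand. For $z\in\F^5$, let $e_1=\sum_iz_i$ and $e_2=\sum_{i<j}z_iz_j$, both modulo two. Then
\[
y^{|z|}=(1-y^4)[z_1=\dots=z_5](-1)^{z_1}y^{z_1}+\frac{y^3+y}2\,y^{1\oplus e_1}+\frac{y^3-y}2\,(-1)^{e_1+e_2}y^{1\oplus e_1}.
\]
Indeed, for $|z|=0,\dots,5$ the last two terms add up to $y^4,y,y^2,y^3,y^4,y$, and the first term corrects the two end values.

Each of the three terms is a constant times a sign function times a single factor with weight $y$. One application thus removes four equal weights at the price of three branches. Repeating it until at most four weights of each value remain evaluates a reduced sum with $3^{m/4}2^{4K}$ Gauss sums. Lemma~\ref{lem:blocks} therefore holds for every $\gamma>(\log3)/4$ without Eq.~\eqref{eq:Gamma}. In Theorem~\ref{thm:main}, the constants $0.39$, $1.39$ and $0.65$ become $0.397$, $1.397$ and $0.654$, and part (d) is unchanged.

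\section{General Pauli channels}\label{app:channels}
Consider Pauli channels on a bounded number of qubits, with rational probabilities and total error probability below $1/2$. Their eigenvalues are positive rational numbers. By Appendix~A of~\cite{UA}, each channel is a composition of a bounded number of flips, whose factors $\epsilon_j$ are positive real roots of rational numbers. These factors may be irrational, but the trace can still be computed exactly.

Expanding each channel as a mixture of Pauli operators shows that the trace is rational. A known integer $\Delta$ of polynomial length clears its denominator: take a sufficiently large power of two, times the denominators of all channel probabilities and of all $\cos\theta_j$ and $\sin\theta_j$.

Replace each $\epsilon_j$ by a rational number within distance $\eta$, and let $R\ge1$ bound the absolute values of the factors and their approximations. Eq.~\eqref{eq:trace} is multilinear in the $\epsilon_j$, so the trace changes by at most $c_0\,2^rfR^{f-1}\eta$. Polynomially many bits of precision make this smaller than $1/(2\Delta)$. We apply Theorem~\ref{thm:main} to the approximations and round the result to the nearest multiple of $1/\Delta$.

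\end{document}
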